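\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\underline{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A vanishing theorem for Welschinger invariants]{An elementary proof of a vanishing theorem for Welschinger invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N10, 53D45; Secondary 14P25}
\keywords{Welschinger invariants, real Lagrangian spheres, nodal degenerations}

\begin{abstract}
Brugall\'e and Puignau proved that a chain of real Lagrangian spheres forces many Welschinger invariants of a real symplectic $4$-manifold to vanish, and controls the sign and the $2$-divisibility of others. We give a short proof of their theorem which uses neither the symplectic sum formula nor any other gluing theorem. It also improves the divisibility by a factor of $2$.
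\end{abstract}
\maketitle

Let $X_\R=(X,\omega,\tau)$ be a closed symplectic $4$-manifold with an antisymplectic involution, and let $\R X$ be the fixed locus of $\tau$. All almost complex structures on $X$ will be tamed by $\omega$ and will make $\tau$ antiholomorphic. A \emph{real curve} is a holomorphic map $f:\C P^1\to X$, taken up to reparametrization, which intertwines complex conjugation and $\tau$. Its restrictions to $\R P^1$ and to the open upper half-plane are its \emph{real circle} and its \emph{half}. A node in $\R X$ is a \emph{crossing} if its branches are real, and is \emph{solitary} if they are conjugate.

Fix a component $L$ of $\R X$, a $\tau$-invariant class $F\in H_2(X\setminus L;\Z/2\Z)$, a class $d\in H_2(X;\Z)$, and integers $r,s\ge 0$ with $c_1\cdot d-1=r+2s$, where $c_1=c_1(X)$. Let $\p$ consist of $r$ points of $L$ and $s$ pairs of conjugate non-real points. For generic $J$, the real curves in the class $d$ which pass through $\p$ and have their real circle in $L$ form a finite set $\CC(d,\p,J)$. The \emph{mass} $m_{L,F}(f)\in\Z/2\Z$ of such a curve is the number of its solitary nodes in $L$ plus the intersection number of its half with $F$. The \emph{Welschinger invariant}
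$$W_{X_\R,L,F}(d,s)=\sum_{f\in\CC(d,\p,J)}(-1)^{m_{L,F}(f)}$$
is independent of $\p$ and $J$ \cite{Wel1,IKS1}. We write $g(d)=\frac12(d^2-c_1\cdot d+2)$.

\medskip
A Lagrangian sphere is called \emph{real} if it is $\tau$-invariant. Real Lagrangian spheres $S_1,\dots,S_k$ form a \emph{chain connecting $L$ to a surface $\F\subset X\setminus L$} if consecutive terms of the sequence $L,S_1,\dots,S_k,\F$ meet transversely in one point, and $S_i\cap S_j=\emptyset$ for $|i-j|\ge2$.

\begin{thm}\label{thm:main}
Assume that a chain of real Lagrangian spheres connects $L$ to a $\tau$-invariant representative of $F$.
\begin{enumerate}
\item If $r\ge 2$, then $W_{X_\R,L,F}(d,s)=0$.
\item If $r=1$, then $2^{(c_1\cdot d-2)/2}$ divides $W_{X_\R,L,F}(d,s)$. If moreover $F=[\R X\setminus L]$, then
$$(-1)^{g(d)}\,W_{X_\R,L,F}(d,s)\ge0.$$
\end{enumerate}
\end{thm}

With the exponent $(c_1\cdot d-4)/2$, this is the main theorem of Brugall\'e and Puignau \cite[Theorem 1.1]{BP}. Their proof rests on a real version of the symplectic sum formula \cite{IP}. It requires finiteness results for curves with tangency conditions, and an analysis of the gluing of real curves at a tangency. Itenberg, Kharlamov and Shustin \cite{IKS2} obtained the vanishing for del Pezzo surfaces of degree at least $2$, with $s=0$, from recursive formulas. For rational algebraic surfaces and $F=[\R X\setminus L]$, Brugall\'e \cite{Bru} later gave a short derivation of the vanishing and of the sign. It starts from the sum formula of \cite{BP}, the classification of these surfaces, and a theorem of Welschinger \cite{Wel2} proved by symplectic field theory. None of these results is used below. We need only Gromov compactness, generic and automatic transversality, and the adjunction formula.

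\medskip
We keep from \cite{BP} the induction along the chain, and the idea of collapsing a Lagrangian sphere to a node while one real point approaches it. What changes is the way curves are counted near the node. We make a neighborhood of the sphere biholomorphic to a piece of the quadric $xy=z^2-u^2$, where a curve is just a triple of holomorphic functions, and we look at their zeros. A branch through the node deforms in two ways, because $x$ vanishes together with either $z-u$ or $z+u$. For $u=0$ the quadric is $\C^2/\pm1$, so a real point near the node has two preimages in $\C^2$, and the curves through one of them cancel the curves through the other. In both cases the curves are small deformations of a single embedded sphere, and the implicit function theorem takes the place of gluing.

The first observation reproves a case of the real version \cite[Theorem 2.5]{BP} of the Abramovich--Bertram--Vakil formula \cite{AB,Vak}. The divisibility has nothing to do with the node. It comes from letting conjugate points collide on $\R X\setminus L$, a variant of the collision behind \cite[Theorem 0.4]{Wel1}; compare also the congruence for spheres in \cite{Wel3}.

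\medskip
In Section \ref{sec:aux} we describe the local model and reduce Theorem \ref{thm:main} to three statements. These are proved in Section \ref{sec:proofs}.

\section{Auxiliary statements}\label{sec:aux}

\subsection{Preliminaries}
Let $G\subset X\setminus L$ be a surface representing $F$. Let $f$ be an equivariant immersion of $\C P^1$, not necessarily holomorphic, with real circle in $L$. Its half leaves $L$ in a normal direction, so it has a well defined intersection number modulo $2$ with $L\cup G$. This number extends $m_{L,F}$ and is invariant under equivariant regular homotopies. So is the parity of the number of crossings of the real circle, and we call $f$ \emph{even} or \emph{odd} accordingly. A nodal curve in the class $d$ has $g(d)$ nodes, and its non-real nodes come in pairs. Hence
\begin{equation}\label{eq:even}
m_{L,[\R X\setminus L]}(f)\equiv g(d)\pmod 2\quad\text{if $f$ is an even real curve in the class $d$.}
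\end{equation}

If $\tau$ preserves the orientation of a real Lagrangian sphere $S$, then $\tau|_S$ is either the identity or conjugate to a half-turn, whose two fixed points we call \emph{poles}. If $S$ meets $L$ transversely in one point, then this point is an isolated fixed point of $\tau|_S$. So $\tau|_S$ is a half-turn, and its second pole lies in $\R X\setminus L$.

\subsection{Collapsing a Lagrangian sphere}\label{sec:model}
Let $S$ be a real Lagrangian sphere whose orientation is preserved by $\tau$, and which meets $L$ in at most one point. For $u\in\R$, put
$$Q_u=\{xy=z^2-u^2\}\subset\C^3.$$
In the coordinates $v$ defined by $(x,y,z)=(v_1+iv_2,-v_1+iv_2,v_3)$, the equation of $Q_u$ is $v\cdot v=u^2$. The map
$$v=\xi+i\eta\longmapsto(\xi/|\xi|,\,|\xi|\eta)$$
is a symplectomorphism from $Q_u$ to $T^*S^2$ for $u\ne0$, and from $Q_0\setminus\{0\}$ to the complement of the zero section. By the equivariant Weinstein theorem, we can identify a closed neighborhood $U$ of $S$ with a disk bundle in $T^*S^2$ so that, on every $Q_u$,
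$$\tau(x,y,z)=\begin{cases}(\bar y,\bar x,\bar z)&\text{if $\tau|_S$ is a half-turn,}\\(-\bar y,-\bar x,\bar z)&\text{if $\tau|_S$ is the identity.}\end{cases}$$
In the first case $\R X\cap U$ consists of the fibers over the two poles, which are the sheets $z>0$ and $z<0$. We arrange that $L\cap U$ is either empty or the sheet $z>0$.

Thus $U$ inherits a complex structure $I_u$ from $Q_u$, and $I_u\to I_0$ on $U\setminus S$ as $u\to0$. Let $\hX$ be obtained from $X$ by collapsing $S$ to a point $o$. Near $o$ it is the cone $Q_0$. Let $Z$ be the blow-up of $\hX$ at $o$, and $E$ its exceptional sphere. We have $Z\setminus E=X\setminus S$, $[E]^2=-2$ and $c_1\cdot[E]=0$, and $\tau$ extends to $Z$. We also write $U$ for the corresponding neighborhood of $E$. The function $t=x/z$ is a coordinate on $E$. Where $t\neq0,\infty$, the pair $(z,t)$ is a chart of $Z$ in which $E=\{z=0\}$.

\subsection{Vanishing and divisibility}
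Assume from now on that $r\ge1$. We also assume that $\tau_*d=-d$, since otherwise there are no real curves in the class $d$. The first two statements below correspond to \cite[Theorem 2.3 and Corollary 2.6]{BP}.

\begin{thm}\label{thm:one}
Let $S$ be a real Lagrangian sphere meeting $L$ transversely in one point, with $F\cdot[S]=1$. If $r\ge2$, then $W_{X_\R,L,F}(d,s)=0$. If $r=1$ and $F=[\R X\setminus L]$, then $(-1)^{g(d)}W_{X_\R,L,F}(d,s)\ge0$.
\end{thm}

\begin{prop}\label{prop:change}
Let $S$ be a real Lagrangian sphere disjoint from $L$, whose orientation is preserved by $\tau$. If $F\cdot[S]=1$, then $W_{X_\R,L,F}(d,s)=W_{X_\R,L,F+[S]}(d,s)$.
\end{prop}

\begin{prop}\label{prop:div}
If $\R X\ne L$, then $2^s$ divides $W_{X_\R,L,F}(d,s)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_1,\dots,S_k$ be the chain, and let $S_{k+1}$ be the representative of $F$. The second pole of $S_1$ lies in $\R X\setminus L$, so $\R X\neq L$ and $[\R X\setminus L]\cdot[S_1]=1$. When $r=1$ we have $s=(c_1\cdot d-2)/2$. Hence (2) follows from Proposition \ref{prop:div} and Theorem \ref{thm:one}.

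We turn to (1). Since $\tau$ preserves the orientations of $X$ and $S_1$, and consecutive spheres have intersection number $\pm1$, it preserves the orientations of $S_1,\dots,S_k$. Let $S_i$ be the last sphere that meets $L$. The point $S_i\cap S_{i+1}$ is real and is not in $L$, so $\tau|_{S_i}$ is a half-turn with exactly one pole in $L$. After discarding $S_1,\dots,S_{i-1}$, we may therefore assume that $S_2,\dots,S_k$ miss $L$.

We now argue by induction on $k$, using only the condition $F\cdot[S_k]=1$ on $F$. For $k=1$ we apply Theorem \ref{thm:one}. For $k\ge2$, the classes $F$ and $F+[S_k]$ give the same invariant by Proposition \ref{prop:change}, and one of them has odd intersection with $S_{k-1}$.
\end{proof}

\section{Nodal degenerations and counts of real curves}\label{sec:proofs}

\subsection{Generic curves and their limits}\label{sec:limits}
We first collect the standard facts that we need; see \cite[Chapters 2, 3 and 5]{MS}, \cite[Chapter 2]{Wen}, and \cite{Wel1} for the real versions.

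Given $S$ as in Section \ref{sec:model}, we denote by $J_0$ an almost complex structure on $Z$ equal to $I_0$ on $U$. We choose positive numbers $u_n\to0$, and structures $J_n$ on $X$ equal to $I_{u_n}$ on $U$ and converging to $J_0$ on $X\setminus S$. All these structures are taken generic outside $U$.

The ordinary Gromov compactness theorem applies to this sequence, thanks to Atiyah's simultaneous resolution \cite{At}. Indeed, replace $Q_u$ by the closure in $Q_u\times\C P^1$ of the graph of $t=x/(z-u)=(z+u)/y$. This leaves $Q_u$ unchanged for $u\ne0$, and blows up $Q_0$. The resulting family is smooth, with charts $(y,t,u)$ and $(x,1/t,u)$. Trivializing it, we may regard the $J_n$ as structures on $Z$ converging smoothly to $J_0$. This identifies $[S]$ with $\pm[E]$. Moreover $J_0$ is tamed by $\omega$ plus a small multiple of a closed form equal to $t^*\omega_{FS}$ near $E$. Such a form exists because $H^2(U\setminus E;\R)=0$.

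We always regard limits as stable maps to $\hX$, by composing with $Z\to\hX$ and collapsing the components that become constant and unstable. Near $o$, the holomorphic functions $x,y,z$ along the curves then converge locally uniformly. Since $\tau$ acts on $\hX$ and limits are unique, a limit of real curves is real, and the real locus of its source is the limit of the real circles. Each non-constant component of a limit lifts to $Z$.

\medskip
Let $\p$ be a finite $\tau$-invariant subset of $X$ or of $Z\setminus E$. For a simple holomorphic sphere $f$ other than $E$, put
$$\delta(f)=c_1\cdot[f]-1-|f^{-1}(\p)|.$$

\begin{lemma}[Generic transversality]\label{lem:generic}
Fix a point $e\in E$. For a generic almost complex structure, the following hold.
\begin{enumerate}
\item One has $\delta(f)\ge0$.
\item If $\delta(f)=0$, then $f$ is an immersion. In $Z$, it is also transverse to $E$, it avoids $e$ and the points $t=0,\infty$ of $E$, and $f(w)\in\R E$ only if $f$ and $w$ are real.
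\item If $\delta(f)=1$ and $f$ is real and tangent to $E$ at a real point, then this tangency has order $2$, and it is the only exception to the conclusions of (2).
\end{enumerate}
\end{lemma}

This is the usual dimension count. The spheres with the same incidences as $f$ form a manifold of dimension $\delta(f)$ among $\tau$-invariant spheres, and of dimension $2\delta(f)$ among the others. A tangency, and each of the excluded coincidences, lowers the dimension by at least one. Perturbations outside $U$ suffice, since $U$ contains no holomorphic sphere except $E$.

Consider a limit of curves with Chern number $c_1\cdot d$. Suppose that its non-constant components are $k_i$-fold covers of simple spheres $f_i$, and that they contain $N$ points mapped to $\p$. Then $N\le\sum k_i|f_i^{-1}(\p)|$. As $c_1\cdot[E]=0$, this reads
\begin{equation}\label{eq:count}
\sum_i k_i\bigl(1+\delta(f_i)\bigr)\le c_1\cdot d-N.
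\end{equation}

\begin{lemma}[Automatic transversality \cite{HLS}]\label{lem:HLS}
Let $f$ be an immersed holomorphic sphere with $c_1\cdot[f]-1$ distinct marked points in an almost complex $4$-manifold. Perturb slightly the almost complex structure and the images of the marked points. Then $f$ has a unique small holomorphic deformation taking nearby marked points to the perturbed images. This deformation is real if all the data are real.
\end{lemma}

Indeed, the normal bundle twisted by the marked points has degree $-1$, so its Cauchy--Riemann operator is invertible and the implicit function theorem applies. By \eqref{eq:count} and Lemma \ref{lem:HLS}, the signed count of $\CC(d,\p,J_n)$ is unchanged by any small perturbation of $J_n$. It therefore equals $W_{X_\R,L,F}(d,s)$.

We shall count curves in sets $\CC_n$ through their limits, as follows. Suppose that for each limit $f$ we find finitely many elements of $\CC_n$, for $n$ large, which converge to $f$ and which eventually account for every sequence converging to $f$. Then the limits are isolated. They form a compact set, so there are finitely many of them, and the elements found exhaust $\CC_n$ for large $n$.

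\subsection{Proof of Proposition \ref{prop:div}}
Let $\p$ consist of $r$ points of $L$ and of distinct points $y_1,\dots,y_s$ of $\R X\setminus L$. Let $\p_n$ be obtained by replacing each $y_j$ with a non-real pair $y_{j,n},\tau(y_{j,n})$ converging to $y_j$. Take $J$ generic for $\p$ and for all the $\p_n$.

Let $f$ be a limit of curves in $\CC(d,\p_n,J)$. The real locus of its source is mapped to $L$, and separates the source into two conjugate parts. Hence each $y_j$ has a preimage on a non-constant component in each part, and $N\ge r+2s$. By \eqref{eq:count}, $f$ is simple and $\delta(f)=0$. So $f$ is an immersion with exactly two branches at each $y_j$. By Lemma \ref{lem:HLS}, exactly $2^s$ curves of $\CC(d,\p_n,J)$ are close to $f$: for each $j$, one chooses which of the two branches goes through $y_{j,n}$. They all have the mass of $f$. \qed

\subsection{From $Z$ to $X$}
Let $S$ be as in Section \ref{sec:model}, and let $\p\subset X\setminus S$ consist of $r$ points of $L$ and $s$ conjugate pairs. Denote by $\hC(\p)$ the set of real $J_0$-holomorphic curves in $Z$ which pass through $\p$, have their class in $d+\Z[E]$, and have their real circle in $L\setminus S$. By \eqref{eq:count}, such a curve $f$ is simple and $\delta(f)=0$. It meets $E$ transversely, at points $w_1,\dots,w_b$ of the upper half-plane and at their conjugates. We write $b=b(f)$ and $t_j=t(f(w_j))\in\C^*$. Since $\tau_*d=-d$ and $\tau_*[S]=[S]$, we have $d\cdot[S]=0$. Thus $[f]=d-b[E]$, and the areas of these curves are bounded independently of $\p$.

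For $u>0$, the two maps
$$\pi_{\pm u}(z,t)=\bigl((z\mp u)\,t,\ (z\pm u)/t,\ z\bigr)$$
are open embeddings of $\C\times\C^*$ in $Q_u$. As $u\to0$, both tend to the chart $(z,t)$ of $Z$. The curves $\ell_\pm(t)=\pi_{\pm u}(\C\times\{t\})$ are the two lines of $Q_u$ parallel to the line of $Q_0$ with parameter $t$.

\begin{prop}\label{prop:smoothing}
The set $\hC(\p)$ is finite. For large $n$, the set $\CC(d,\p,J_n)$ consists of distinct curves $f_\eps$, where $f\in\hC(\p)$ and $\eps\in\{\pm\}^{b(f)}$. Up to equivariant regular homotopy, $f_\eps$ is obtained from $f$ by replacing a small disk around each $w_j$ with a disk in $\ell_{\eps_j}(t_j)$, and symmetrically around $\bar w_j$.
\end{prop}

\begin{proof}
Given $f\in\hC(\p)$, extend it to an equivariant immersion $\nu:T\to Z$ of a thin disk bundle $T$ over $\C P^1$. Over a small disk $\Delta_j$ around $w_j$, the functions $(z,t)$ are coordinates on $T$. Define an equivariant map $\nu_{n,\eps}:T\to X$ by $\pi_{\eps_ju_n}(z,t)$ over $\Delta_j$, by symmetry over the conjugate disk, and by $\nu$ outside slightly larger disks. In between we interpolate, which is possible since $\pi_{\eps_ju_n}$ tends to $\nu$ there.

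For large $n$ the map $\nu_{n,\eps}$ is an immersion, and $\nu_{n,\eps}^*J_n\to\nu^*J_0$ on $T$. By Lemma \ref{lem:HLS}, the zero section has a unique small $\nu_{n,\eps}^*J_n$-holomorphic deformation through the lifts of $\p$. Let $f_\eps$ be its image in $X$. This is a real curve. Its class lies in $d+\Z[S]$ and is anti-invariant, so it equals $d$. Thus $f_\eps\in\CC(d,\p,J_n)$. It is regularly homotopic to the image of the zero section, and deforming $t$ to the constant $t_j$ on $\Delta_j$ gives the stated description.

Conversely, let $f$ be the limit of curves $f_n\in\CC(d,\p,J_n)$. By \eqref{eq:count}, $f$ is simple and $\delta(f)=0$, so $f$ is transverse to $E$. Its real circle misses $E$, since $z$ does not change sign on $L\cap U$. Hence $f\in\hC(\p)$. On $\Delta_j$, each of the functions $x$, $y$, $z-u_n$, $z+u_n$ has exactly one zero along $f_n$. Since
$$xy=(z-u_n)(z+u_n),$$
the zero of $x$ is that of $z-\eps_ju_n$ for exactly one sign $\eps_j$. The quotient $x/(z-\eps_ju_n)$ is then holomorphic on $\Delta_j$, and converges to $t\circ f$ by the maximum principle. So $f_n$ factors through $\nu_{n,\eps}$, with a lift converging to the zero section. By uniqueness, $f_n=f_\eps$ for large $n$.
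\end{proof}

The masses of the $f_\eps$ are read from the projection $U\to S$. In the coordinates $v$, the two lines of $Q_u$ parallel to a null vector $v_0$ are $\pm u\,\mathbf n+\C v_0$, where $\mathbf n$ is a real unit vector orthogonal to $v_0$. Hence:
\begin{itemize}
\item[$(*)$] the lines $\ell_+(t)$ and $\ell_-(t)$ project diffeomorphically onto two complementary open hemispheres of $S$. If $\tau|_S$ is a half-turn and $t\notin\R E$, each of these hemispheres contains exactly one pole.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:change}]
If $b(f)>0$, changing $\eps_1$ changes the homology class of the half of $f_\eps$ by $[S]$ modulo $2$, according to $(*)$. Since $S\cap L=\emptyset$ and $F\cdot[S]=(F+[S])\cdot[S]=1$, it changes both $m_{L,F}$ and $m_{L,F+[S]}$. So these curves contribute to neither invariant. If $b(f)=0$, the unique deformation of $f$ misses $S$, and its two masses agree.
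\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Since $F\cdot[S]=1$, we can represent $F$ by a surface $G\subset X\setminus L$ which coincides in $U$ with the sheet $z<0$, after shrinking $U$. The closure $K$ of $(L\cup G)\setminus S$ in $Z$ is a closed surface, equal to $\R Z$ near $E$. For $f\in\hC(\p)$, let $m(f)$ be the intersection number modulo $2$ of its half with $K$. By Lemma \ref{lem:generic} we have $t_j\notin\R E$. So by $(*)$, each of the $b(f)$ disks inserted in the half of $f$ meets $L\cup G$ once. All the $f_\eps$ therefore have mass $m(f)+b(f)$, and
\begin{equation}\label{eq:formula}
W_{X_\R,L,F}(d,s)=\sum_{f\in\hC(\p)}\mu(f),\qquad \mu(f)=(-2)^{b(f)}(-1)^{m(f)}.
\end{equation}
By \eqref{eq:even}, $\mu(f)$ has the sign $(-1)^{g(d)}$ if $f$ is even and $F=[\R X\setminus L]$.

From now on we work with $J_0$ only, and we move one real point to the node. Let $\p'$ consist of $r-1$ points of $L\setminus S$ and $s$ conjugate pairs outside $S$. Let $q_n\in L\setminus S$ converge in $Z$ to a point $e\in\R E$, and put $\hC_n=\hC(\p'\cup\{q_n\})$. We take $J_0$ generic for all these configurations, and $\delta$ now refers to $\p'$.

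\begin{lemma}\label{lem:types}
A limit $f$ of curves $f_n\in\hC_n$ is of one of the following types.
\begin{enumerate}[\rm(A)]
\item It is a simple real curve with $\delta(f)=1$, tangent to $E$ at a real point $w_0$.
\item It consists of two spheres exchanged by $\tau$ and joined at $o$, where they have smooth branches with distinct tangent lines.
\item It is $\gamma\circ\psi$, where $\gamma$ is a simple real curve with $\delta(\gamma)=0$ and $c_1\cdot[\gamma]=1$, and $\psi$ has degree $2$ and a smooth or nodal source.
\end{enumerate}
Types {\rm(B)} and {\rm(C)} occur only if $r=1$.
\end{lemma}

\begin{proof}
The real locus of the source contains a point $w_0$ with $f(w_0)=o$. Near $o$ we have $z\ge0$ on this locus, so it cannot cross $E$ transversely. Apply \eqref{eq:count} with $N\ge c_1\cdot d-2$. One possibility is that $f$ is a simple sphere with $\delta(f)\le1$, which gives (A). Otherwise $f$ consists of two simple spheres or of a double cover of one, and these simple spheres have $\delta=0$.

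If there are two spheres, the real structure exchanges them, since otherwise one of them would cross $E$ transversely at $w_0$. The real locus is then the node $w_0$. So the real circles of the $f_n$ shrink to $o$, and $r=1$. If the two tangent lines at $o$ differ, we are in case (B). If they coincide, they define a point of $\R E$. By Lemma \ref{lem:generic}, the two spheres are then copies of one real curve, joined at the same point.

In the remaining cases $f$ thus has degree $2$ onto a simple real curve $\gamma$ containing $\p'$. Then $2c_1\cdot[\gamma]-2=|\p'|\le c_1\cdot[\gamma]-1$. Hence $c_1\cdot[\gamma]=1$, $\p'=\emptyset$ and $r=1$.
\end{proof}

The next lemma is the source of the vanishing.

\begin{lemma}\label{lem:cancel}
Let $f$ be a limit of type {\rm(A)}. For large $n$ there are two curves $f_n^\pm\in\hC_n$ converging to $f$, and they eventually account for every sequence converging to $f$. Moreover $\mu(f_n^+)=-\mu(f_n^-)$.
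\end{lemma}

\begin{proof}
Consider the double cover
$$\rho:\C^2\to Q_0,\qquad \rho(\alpha,\beta)=(\alpha^2,\beta^2,\alpha\beta).$$
The involution $\tau$ lifts to $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$. In linear coordinates $(\zeta_1,\zeta_2)$ in which this lift is complex conjugation, the two sheets $z>0$ and $z<0$ lift to $\R^2$ and $i\R^2$. Let $\pm\tilde q_n\in\R^2$ be the preimages of $q_n$.

Along $f$, the functions $x,y,z$ have double zeros at $w_0$. So on a small disk $\Delta$ around $w_0$, the curve $f$ lifts to a smooth real branch through the origin of $\C^2$. We may write this branch as
$$\zeta_2=h(\zeta_1)=\kappa\zeta_1^2+\cdots,\qquad |\zeta_1|\le\lambda.$$
Here $\kappa\ne0$, because $f$ is immersed in $Z$ and $(\zeta_1^2,\zeta_2/\zeta_1)$ are local coordinates on $Z$. Since $f(w_0)\ne e$, the limiting direction of $\tilde q_n$ is not the $\zeta_1$-axis.

Take a tubular neighborhood of this branch in $\C^2$, and extend it by a tubular neighborhood of $f$ in $Z$ over the complement of $\Delta$. We obtain a real almost complex disk bundle $T$ over $\C P^1$. The holomorphic volume form $dx\wedge dz/x$, which does not vanish on the neighborhood $U$ of $E$, pulls back to $2\,d\alpha\wedge d\beta$. So the zero section of $T$ has Chern number $c_1\cdot d$. It contains $c_1\cdot d-1$ distinguished points, namely the lifts of $\p'$ and the origin of $\C^2$. Move the origin to $\pm\tilde q_n$ and apply Lemma \ref{lem:HLS}. This gives two real curves through $\p'\cup\{q_n\}$, which we call $f_n^\pm$.

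Over $\Delta$ their lifts are the graphs of real holomorphic functions $h_n^\pm\to h$. These graphs contain $\pm\tilde q_n$ and are almost tangent to the $\zeta_1$-axis near the origin. Hence
$$h_n^+(0)\,h_n^-(0)<0.$$
In particular they miss the origin, so $f_n^\pm\in\hC_n$ and $b(f_n^+)=b(f_n^-)$. Outside $\Delta$, the halves of $f_n^+$ and $f_n^-$ have the same intersection number with $K$, as both are close to $f$. Inside $\Delta$ they miss $\R^2$, and they meet $i\R^2$ at the zeros of
$$\sigma\longmapsto\operatorname{Re}h_n^\pm(i\sigma),\qquad 0<\sigma<\lambda.$$
These two functions have opposite signs at $\sigma=0$, and both have the sign of $-\kappa$ at $\sigma=\lambda$. Thus $m(f_n^+)\ne m(f_n^-)$.

Conversely, let $f_n\in\hC_n$ converge to $f$. Along $f_n$, each of $x,y,z$ has two zeros in $\Delta$. Those of $z$ are not real, hence distinct, and $xy=z^2$. If $x$ vanishes at both of them, then $x/z$ is holomorphic and converges to $t\circ f$ on $\Delta$. As $f_n$ passes through $q_n$ at a real point tending to $w_0$, this gives $f(w_0)=e$, which is excluded. So $x$ has a double zero. Therefore $x=\alpha^2$ with $\alpha$ and $\beta=z/\alpha$ holomorphic, and $f_n|_\Delta$ lifts to $\C^2$. Near the other points of $f^{-1}(E)$ the zeros of $x$ and $z$ are simple and equal, so $f_n\to f$ in $Z$ there. Hence $f_n$ lifts to a small deformation of the zero section of $T$. This lift contains $\tilde q_n$ or $-\tilde q_n$, so $f_n=f_n^\pm$.
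\end{proof}

The last lemma is needed only for the sign. As in \cite{Wel2}, the sign comes from real circles without essential crossings. Type (C) occurs only for $c_1\cdot d=2$, a value which is allowed in \cite[Theorem 1.1]{BP} but not in \cite[Theorem 2.3(2)]{BP}.

\begin{lemma}\label{lem:even}
If $f_n\in\hC_n$ converges to a limit of type {\rm(B)} or {\rm(C)}, then $f_n$ is even for large $n$.
\end{lemma}

\begin{proof}
\emph{Type} (B). Near the node, the source of $f_n$ is an annulus $ww'=\lambda_n^2$ with $\lambda_n\to0$, whose real circle is given by $w'=\bar w$. By Laurent expansion, on this circle we have
$$f_n=\mathrm{const}+\phi_n(w)+\tau\phi_n(w)\in\C^3,$$
where $\phi_n(0)=0$ and the holomorphic maps $\phi_n$ converge to a branch $\phi$ of $f$. After translation and rescaling by $1/\lambda_n$, the real circle therefore converges in $C^1$ to
$$\theta\longmapsto e^{i\theta}\phi'(0)+e^{-i\theta}\tau\phi'(0).$$
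This is an ellipse, since $\phi'(0)$ and $\tau\phi'(0)$ are linearly independent. So the real circle of $f_n$ is embedded.

\emph{Type} (C). Let $\gamma^{-1}(E)=\{e_1,\dots,e_l\}$. Take a tubular neighborhood of the immersion $\gamma$, and plumb to it a separate copy of a neighborhood of $E$ at each $e_i$. The resulting manifold $P$ is immersed in $Z$. Its second homology is spanned by a sphere $\Gamma$ and disjoint spheres $E_i$, with $\Gamma^2=-1$, $\Gamma\cdot E_i=1$ and $E_i^2=-2$. Contracting $E$ and the $E_i$ turns $P\to Z$ into a local homeomorphism through which $f$ factors. So $f_n$ lifts to $P$ for large $n$, in a class $D=2\Gamma+\sum a_iE_i$. By the adjunction formula, the number of double points of the lift is
$$\tfrac12(D^2-c_1\cdot D+2)=-2+\sum_i a_i(2-a_i).$$
Each term of the sum is at most $1$. If $e_i$ has two preimages under $\psi$, then near each of them $x,y,z$ have a common simple zero along $f_n$. In this case $D\cdot E_i=2$, that is, $a_i=0$. But at most two points have a single preimage under $\psi$, and only one does if the source is nodal. Hence the source is smooth, $\psi$ is branched over two of the $e_i$, say $e_1$ and $e_2$, and the lift is embedded.

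The real point $w_0$ is a critical point of $\psi$, since otherwise $z$ would change sign there. So $\psi(\R P^1)$ is an arc from $e_1$ to $e_2$, and for the same reason it contains no other $e_i$. Near this arc, the preimage of $L$ consists of a band joining two copies of a small disk around the point $L\cap S$. This is a disk immersed in $L$, and the real circle of $f_n$ is embedded in it. Hence the real circle is regularly homotopic in $L$ to a small embedded circle, and $f_n$ is even.
\end{proof}

We can now conclude. If $r\ge2$, all limits are of type (A) by Lemma \ref{lem:types}. By Lemma \ref{lem:cancel} and the end of Section \ref{sec:limits}, the set $\hC_n$ is a disjoint union of pairs $f_n^\pm$ for large $n$. The sum \eqref{eq:formula} therefore vanishes.

If $r=1$, consider only the limits of odd curves. They form a compact set, and they are of type (A) by Lemma \ref{lem:even}. So they are finite in number, and for large $n$ every odd curve of $\hC_n$ belongs to one of the corresponding pairs $f_n^\pm$. These pairs contribute nothing to \eqref{eq:formula}. All the remaining curves are even, so their contributions have the sign $(-1)^{g(d)}$ when $F=[\R X\setminus L]$. \qed

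\end{document}
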